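\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathsf{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Alexander polynomials of quasi-projective groups]
{Alexander polynomials of quasi-projective groups:\\
Exponential sums and logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca, Papadima and Suciu proved that the Alexander polynomial of a smooth
quasi-projective variety has a single essential variable unless $b_1=2$,
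and that it is constant if the variety is projective. We give a short proof
of this theorem and of its cyclotomic refinement, using neither the
structure theorem for characteristic varieties nor maps to curves. The
irreducible factors are found by counting the zeros of an exponential sum.
One logarithmic $1$-form on a finite cover then shows that their zero sets
are parallel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{The characteristic variety and the Alexander polynomial}
Consider a group $G$ with a finite presentation on $m$ generators. Write
$H\cong\Z^n$ for its abelianization modulo torsion, so that $n=b_1(G)$.
The character group $\T=\Hom(G,\C^*)$ has identity component
$\T^0=\Hom(H,\C^*)$, and it contains the first \emph{characteristic variety},
\[
\V=\{\rho\in\T \mid H^1(G;\C_\rho)\ne 0\}.
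\]
We regard elements of $\C[H]$ as Laurent polynomial functions on $\T^0$,
and write $t^\delta$ for the monomial attached to $\delta\in H$.

The \emph{Alexander polynomial} $\Delta$ is the greatest common divisor in
$\Z[H]$ of the minors of size $m-1$ of the matrix of Fox derivatives of the
relators. It is an invariant of $G$ up to units, and $\doteq$ will denote
equality up to units of $\Z[H]$. One says that $\Delta$ has a \emph{single
essential variable} if $\Delta\doteq Q(t^\delta)$ for some
$Q\in\Z[z^{\pm1}]$ and $\delta\in H$.

\subsection{Quasi-projective groups}
Our purpose is to give a new proof of the main theorem of Dimca, Papadima
and Suciu \cite[Theorem B]{DPS08}, in its detailed form
\cite[Theorem 4.3 and Corollary 4.4]{DPS08}.

\begin{thm}[\cite{DPS08}]
\label{thm:main}
Suppose $G=\pi_1(M)$, where $M$ is a smooth, connected, complex
quasi-projective variety.
\begin{enumerate}
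\item\label{m1} If $n\ne2$, then $\Delta$ has a single essential variable.
\item\label{m2} If $n\ge1$ and $\Delta$ has a single essential variable,
then $\Delta\doteq cP(t^\delta)$, where $c\in\Z$, the element $\delta\in H$
is primitive, and $P$ is a (possibly empty) product of cyclotomic polynomials.
\item\label{m3} If $M$ is projective, then $\Delta\doteq c$ for some $c\in\Z$.
\end{enumerate}
\end{thm}

The proof has two steps. In Section \ref{sect:factors} we show that, if
$\Delta\ne0$, each irreducible factor $f$ of $\Delta$ divides $t^\gamma-1$,
for some meridian at infinity $\gamma\ne0$. The reason is that, for a general
logarithmic $1$-form $\omega$, the exponential sum $f(\exp(s\omega))$ has
infinitely many zeros, whereas the cohomology of the logarithmic complex
with differential $d+s\omega\wedge$ jumps at only finitely many $s$. The
remaining zeros must come from integral residues. This already gives Parts
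\eqref{m2} and \eqref{m3}. In Section \ref{sect:position} we show that two
subtori with translates in $\V$, once they share a non-zero logarithmic
form, force a translate of their product into $\V$. This gives
Part \eqref{m1}.

Apart from textbook material, the proof uses normal crossing
compactifications, the algebraicity of finite covers, and Deligne's theorems
of 1970--71 on the logarithmic de Rham complex. The latter are needed only
for the trivial line bundle, and are stated in Theorem \ref{thm:deligne}.

\subsection{Position of components}
The original proof rests on the structure theorem of Arapura
\cite[Theorem V.1.6]{Ar}: each positive-dimensional component of $\V$ is a
torsion translate of a subtorus $\psi^*H^1(C;\C^*)$, called its
\emph{direction}, where $\psi\colon M\to C$ is a morphism onto a smooth curve.
In \cite{DPS08}, this is combined with further results on such morphisms,
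from \cite{Di07} and \cite{DPS09}, to prove the next statement, from which
Theorem \ref{thm:main}\eqref{m1} is deduced.

\begin{thm}[{\cite[Theorem A]{DPS08}}]
\label{thm:position}
For $G$ as in Theorem \ref{thm:main}, the directions of two components of
$\V$ are either equal, or have finite intersection.
\end{thm}

This too follows at once from our second step. Its statement presupposes the
structure theorem, and its proof is the only place where we use that theorem.

\subsection{Related work}
The proofs of Theorem \ref{thm:main} known to us all pass through the
structure theorem. Arapura's argument uses Higgs fields, Hodge theory with
unitary coefficients, and the construction of maps to curves. A gap in it
was filled by Artal Bartolo, Cogolludo-Agust\'{\i}n and Matei \cite{ACM},
whose orbifold version also yields the position obstructions; see
Friedl and Suciu \cite{FS} for the higher Alexander polynomials. Budur and
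Wang \cite{BW15, BW20} gave other proofs that jump loci are unions of
translated subtori, building on work of Simpson \cite{Si}. Recently,
Yongqiang Liu and Suciu \cite{LS} extended Part \eqref{m3} to twisted
Alexander polynomials, by means of Delzant's description of the
Bieri--Neumann--Strebel invariant of a K\"ahler group in terms of
fibrations, and Yuan Liu \cite{Liu} obtained such a description for
quasi-projective groups. These works describe much more than $\Delta$. The
simplification offered here is that Theorem \ref{thm:main} needs none of them.

Several of the ideas below have precedents. The comparison of the Betti and
de Rham algebraic structures on jump loci is due to Simpson \cite{Si}. The
complexes $d+s\omega\wedge$ appear in \cite{ESV} and \cite{Ar}, and in
Dimca's paper \cite{Di10}, which is the closest in technique; it also relates
logarithmic forms with vanishing wedge product to components of $\V$
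through~$1$. The first-order deformation in Lemma \ref{lem:eigenform} goes
back to Green and Lazarsfeld \cite{GL} and Libgober \cite{Li02}, and the use
of conjugation to produce a holomorphic form follows Beauville \cite{Be}.
Proposition \ref{prop:factors} is in the spirit of the divisibility theorems
of Libgober \cite{Li82} and Dimca and Maxim \cite{DM}. We have not found in
the literature the count of zeros which proves it, or the direct proof of
Proposition \ref{prop:product}.

\section{Characters and logarithmic forms}
\label{sect:prelim}

This section fixes notation and states the classical results we need. From
now on, $G=\pi_1(M)$ is as in Theorem \ref{thm:main}. We assume $n\ge1$,
since both theorems are trivial for $n=0$.

\subsection{Cocycles}
Let $\A(\rho)$ be the Fox matrix, with $m$ columns, evaluated at
$\rho\in\T$. A cocycle for $\rho$ is a map $c\colon G\to\C$ satisfying
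$c(xy)=c(x)+\rho(x)c(y)$. Evaluation on the generators identifies the space
of cocycles with $\ker\A(\rho)$. If $\rho\ne1$, the coboundaries form a
line, so $\rho\in\V$ if and only if all minors of size $m-1$ of $\A(\rho)$
vanish. Also $1\in\V$, as $n\ge1$. Hence $\V$ is Zariski closed and stable
under complex conjugation, and
\begin{equation}
\label{eq:fox}
\{\Delta=0\}\subset\V,
\qquad\qquad
\T^0\subset\V \iff \Delta=0.
\end{equation}

For $u\in H^1(M;\C)=\Hom(H,\C)$, let $\exp(u)\in\T^0$ be the character
$\delta\mapsto e^{u(\delta)}$. Recall that $H^1(G;\C_\rho)=H^1(M;\C_\rho)$
is computed by the complex of smooth forms $\beta$ on the universal cover
with $g^*\beta=\rho(g)\beta$ for all $g\in G$. If $\rho=\exp(\omega)$ for a
closed $1$-form $\omega$, division by $e^{\int\omega}$ identifies this
complex with that of smooth forms on $M$, with differential $d+\omega\wedge$.

\subsection{The logarithmic complex}
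Write $M=X\setminus D$, with $X$ smooth and projective, and $D=\bigcup_j D_j$
a divisor with simple normal crossings. Let $\gamma_j\in H$ be the class of
a meridian of $D_j$. A \emph{logarithmic form} on $M$ is a global section of
$\Omega_X^\bullet(\log D)$. Put
\[
F=H^0(X,\Omega^1_X(\log D)),\qquad F_0=H^0(X,\Omega^1_X)\subset F.
\]
Logarithmic forms, and the subspace $F_0$, are independent of the choice of
$X$, and are preserved by pull-back along morphisms of smooth varieties.

\begin{theorem}[Deligne]
\label{thm:deligne}
With this notation, the following hold.
\begin{enumerate}
\item\label{d1} Logarithmic forms are closed, and a non-zero logarithmic
form has non-zero class in $H^*(M;\C)$.
\item\label{d2} $H^1(M;\C)=F\oplus\overline{F_0}$. In particular,
$H^1(M;\C)=F+\overline F$.
\item\label{d3} Let $\omega\in F$. If none of the residues
$\omega(\gamma_j)/2\pi i$ is a positive integer, restriction to $M$ induces
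an isomorphism
\[
\HH^1\big(X;\,\Omega^\bullet_X(\log D),\,d+\omega\wedge\big)
\xrightarrow{\ \simeq\ } H^1(M;\C_{\exp(\omega)}).
\]
\end{enumerate}
\end{theorem}

Parts \eqref{d1} and \eqref{d2} come from the degeneration theorem
\cite[3.2.13--3.2.14]{De71}, which identifies $H^1(M;\C)/F$ with
$H^1(X,\mathcal O_X)\cong\overline{F_0}$. Part \eqref{d3} is
\cite[II.3.13--3.14 and II.6.10]{De70}. For arbitrary $\omega\in F$, we write
$h(\omega)$ for the dimension of the hypercohomology group in Part \eqref{d3}.

\subsection{Hodge subtori}
By a \emph{subtorus} we mean a connected algebraic subgroup $S\subset\T^0$.
Both $S$ and its Lie algebra $U_S\subset H^1(M;\C)$ are stable under
conjugation. Set $F_S=U_S\cap F$.

\begin{definition}
We call $S$ a \emph{Hodge subtorus} if
$U_S=F_S\oplus(U_S\cap\overline{F_0})$, that is, if $U_S$ is stable under
the projection onto $F$ along $\overline{F_0}$.
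\end{definition}

\begin{lemma}
\label{lem:hodge}
Let $S$ and $S'$ be Hodge subtori.
\begin{enumerate}
\item\label{h1} The subgroup $\exp(F_S)$ is Zariski dense in $S$.
\item\label{h2} If $S\cap S'$ is infinite, then $F_S\cap F_{S'}\ne0$.
\item\label{h3} If $\gamma_j\ne0$, the identity component $S_j$ of
$\{t^{\gamma_j}=1\}$ is a Hodge subtorus, and $F_{S_j}$ is a hyperplane in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{h1}. Since $U_S$ is real and $F_0\subset F$, we have
$U_S=F_S+\overline{F_S}$. The Zariski closure of $\exp(F_S)$ is a subgroup
of $\T^0$, so it is cut out by equations $t^\delta=1$. Each such $\delta$
annihilates $F_S$, hence $\overline{F_S}$, hence $U_S$.

Part \eqref{h2}. The identity component of $S\cap S'$ is a non-trivial Hodge
subtorus. Apply Part \eqref{h1} to it.

Part \eqref{h3}. The forms in $\overline{F_0}$ extend to closed forms on $X$,
so the hyperplane $U_{S_j}=\gamma_j^\perp$ contains $\overline{F_0}$.
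\end{proof}

\section{Exponential sums and irreducible factors}
\label{sect:factors}

In this section we locate the irreducible factors of $\Delta$, by comparing
the two sides of Theorem \ref{thm:deligne}\eqref{d3} along a line
$\C\omega\subset F$.

\subsection{Restriction to a line}
Along such a line, the logarithmic side is algebraic and the topological
side is transcendental.

\begin{lemma}
\label{lem:algebraic}
For $\omega\in F$, the function $s\mapsto h(s\omega)$ is constant outside a
finite subset of $\C$.
\end{lemma}

\begin{proof}
Let $K$ be the total \v{C}ech complex of $\Omega_X^\bullet(\log D)$ for a
finite Stein cover of $X$. Make $K[s]=K\otimes\C[s]$ a complex, using the
\v{C}ech differential and $d+s\omega\wedge$. Filtering by the degree of forms
gives a spectral sequence with
$E_1^{pq}=H^q(X,\Omega_X^p(\log D))\otimes\C[s]$, so $H^*(K[s])$ is a
finitely generated $\C[s]$-module. Thus $s-a$ acts injectively on it, for all
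but finitely many $a\in\C$. For these $a$, the long exact sequence of
multiplication by $s-a$ on $K[s]$ gives $h(a\omega)=\rank H^1(K[s])$.
\end{proof}

\begin{lemma}
\label{lem:zeros}
Suppose $\omega\colon H\to\C$ is injective, and let $0\ne f\in\C[H]$. The
entire function $s\mapsto f(\exp(s\omega))$ is not identically zero. If $f$
is not a unit, this function has infinitely many zeros.
\end{lemma}

\begin{proof}
If $f=\sum a_\delta t^\delta$, the function is
$\sum a_\delta e^{s\omega(\delta)}$, with distinct exponents. The functions
$s^ke^{\lambda s}$ are linearly independent, so the sum is non-zero. It has
order at most $1$. If it has finitely many zeros, Hadamard's factorization
theorem writes it as $q(s)e^{\lambda s}$, with $q$ a polynomial. By linear
independence again, $f$ then has only one term.
\end{proof}

\subsection{Meridians}
We can now carry out the first step.

\begin{prop}
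\label{prop:factors}
Suppose $\Delta\ne0$, and let $f$ be an irreducible factor of $\Delta$ in
$\C[H]$. Then $\{f=0\}$ is a component of $\{t^{\gamma_j}=1\}$, for some
$j$ with $\gamma_j\ne0$. In particular, it is a torsion translate of the
Hodge subtorus $S_j$.
\end{prop}

\begin{proof}
Theorem \ref{thm:deligne}\eqref{d3} applies to all forms outside the
countably many affine hyperplanes
\[
P_{jk}=\{\omega\in F\mid \omega(\gamma_j)=2\pi i k\},
\qquad \gamma_j\ne0,\quad k=1,2,\dots
\]
Let $Z\subset F$ be the zero set of $f\circ\exp$. It is enough to show that
$Z$ contains some $P_{jk}$. Indeed, $P_{jk}$ is a translate of $F_{S_j}$, so
by Lemma \ref{lem:hodge} the Zariski closure of $\exp(P_{jk})$ is a component
of $\{t^{\gamma_j}=1\}$. This hypersurface then lies in the irreducible
hypersurface $\{f=0\}$, and so equals it.

Suppose $Z$ contains no $P_{jk}$. Then each $Z\cap P_{jk}$ is a proper
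analytic subset of $P_{jk}$, and the cone $\C^*\cdot(Z\cap P_{jk})$ has
measure zero in $F$. For $0\ne\delta\in H$, the set
$\{\omega\in F\mid\omega(\delta)=0\}$ also has measure zero, because
$F+\overline F=H^1(M;\C)$. Choose $\omega\in F$ outside all these sets. Then
$\omega\colon H\to\C$ is injective, and no point of $Z\cap\C\omega$ lies on
any $P_{jk}$.

By Lemma \ref{lem:zeros}, we have $s\omega\in Z$ for infinitely many $s$. For
each of these, $\exp(s\omega)\in\V$ by \eqref{eq:fox}, and so
$h(s\omega)>0$ by Theorem \ref{thm:deligne}\eqref{d3}. By Lemma
\ref{lem:algebraic}, $h(s\omega)>0$ for all but finitely many $s$. The line
$\C\omega$ meets each $P_{jk}$ at most once, so a second application of
Theorem \ref{thm:deligne}\eqref{d3} shows that $\exp(s\omega)\in\V$ for all
but countably many $s$.

Since $\Delta\ne0$, there is by \eqref{eq:fox} a non-zero $f_1\in\C[H]$
vanishing on $\V\cap\T^0$. The function $f_1(\exp(s\omega))$ is then
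identically zero, which contradicts Lemma \ref{lem:zeros}.
\end{proof}

\section{Finite covers and products of subtori}
\label{sect:position}

We turn to the relative position of two translated subtori in $\V$. Recall
that a finite cover of $M$ is again smooth and quasi-projective, and that
its projection and deck transformations are algebraic.

\subsection{An eigenform}
The next lemma shows that the logarithmic forms tangent to such a subtorus
are pointwise proportional to a single form on a cover.

\begin{lemma}
\label{lem:eigenform}
Let $W\subset\V$ be a torsion translate of a subtorus $S$ of positive
dimension. There is a torsion character $\rho\ne1$ in $W\cup\overline W$,
and a logarithmic $1$-form $\eta\ne0$ on the finite cover $p\colon N\to M$
with $\pi_1(N)=\ker\rho$, such that
\[
g^*\eta=\rho(g)\eta\quad(g\in G),
\qquad\qquad
p^*\omega\wedge\eta=0\quad(\omega\in F_S).
\]
\end{lemma}

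\begin{proof}
Torsion characters are Zariski dense in $W$. Choose one, $\rho\ne1$, at which
the rank of $\A$ is maximal on $W$, and let $N$ be the corresponding cover.
As the deck group is finite, restriction of cocycles identifies
$H^1(G;\C_\rho)$ with the eigenspace
\[
E=\{c\in H^1(N;\C)\mid g^*c=\rho(g)c \text{ for all } g\in G\}.
\]
In particular, $E\ne0$.

Let $u\in U_S$, and let $c$ be a cocycle for $\rho$. The characters
$\rho_s=\rho\exp(su)$ lie in $W$, so $\A(\rho_s)$ has constant rank for
small $s$. Hence $c$ extends to a holomorphic family of cocycles $c_s$ for
$\rho_s$. For $x,y\in\ker\rho$ we have
$c_s(xy)=c_s(x)+e^{su(x)}c_s(y)$. Differentiating at $s=0$ gives
\[
u(x)\,c(y)=\dot c(xy)-\dot c(x)-\dot c(y).
\]
Thus the cup product of $u$ and $c$ vanishes in $H^2(\ker\rho;\C)$, and
therefore in $H^2(N;\C)$. So $p^*U_S$ annihilates $E$. Being real, it
annihilates $\overline E$ as well.

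Let $F(N)$ be the space of logarithmic $1$-forms on $N$. The spaces $F(N)$
and $\overline{F(N)}$ span $H^1(N;\C)$ and are stable under the finite deck
group, so one of them meets $E$ non-trivially. Hence some non-zero
$\eta\in F(N)$ has its class in $E$ or in $\overline E$. In the second case,
replace $\rho$ by $\bar\rho$, which has the same kernel. The logarithmic
forms $g^*\eta-\rho(g)\eta$ and $p^*\omega\wedge\eta$ now have zero
cohomology class, so they vanish by Theorem \ref{thm:deligne}\eqref{d1}.
\end{proof}

\subsection{Two subtori}
Pointwise proportionality is transitive, which allows us to use the eigenform
of one subtorus in the directions of another.

\begin{prop}
\label{prop:product}
Let $W,W'\subset\V$ be torsion translates of Hodge subtori $S,S'$. If
$S\cap S'$ is infinite, then $W\cdot S'\subset\V$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:eigenform} to $W$, obtaining $\rho$, $p\colon N\to M$
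and $\eta$. Since $\V$, $S$ and $S'$ are stable under conjugation, we may
replace $W$ by $\overline W$ if necessary, and assume $\rho\in W$.

By Lemma \ref{lem:hodge}\eqref{h2}, there is a non-zero
$\alpha\in F_S\cap F_{S'}$. By Lemma \ref{lem:eigenform}, any two forms in
$F_S$ are pointwise proportional on a dense open set, and the same holds for
$F_{S'}$. Hence $\omega\wedge\alpha=0$ for all $\omega\in F_S+F_{S'}$. Since
$\eta$ is proportional to $p^*\alpha$ on the dense open set where
$p^*\alpha\ne0$, it follows that
\begin{equation}
\label{eq:closed}
d\eta+p^*\omega\wedge\eta=0
\qquad\text{for all }\omega\in F_S+F_{S'}.
\end{equation}

Fix a normal crossing compactification of $N$, and take
$\omega\in F_S+F_{S'}$ so small that all residues of $p^*\omega$ have modulus
less than $1$. Consider the logarithmic complex of $N$, with differential
$d+p^*\omega\wedge$. By \eqref{eq:closed}, $\eta$ is a cocycle in its complex
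of global sections. It is not a coboundary there: the sections of degree $0$
are constants, and $\eta\notin\C\,p^*\omega$ because $\rho\ne1$. For a
complex of sheaves in non-negative degrees, $H^1$ of the global sections
injects into $\HH^1$. So, by Theorem \ref{thm:deligne}\eqref{d3}, $\eta$ has
non-zero class in $H^1(N;\C_{\exp(p^*\omega)})$.

On the universal cover, this class is represented by the closed form
$e^{\int\omega}\eta$, which transforms under all of $G$ by the character
$\rho\exp(\omega)$. The class is therefore pulled back from
$H^1(M;\C_{\rho\exp(\omega)})$, and so $\rho\exp(\omega)\in\V$. By analytic
continuation, this holds for all $\omega\in F_S+F_{S'}$. Taking Zariski
closures and using Lemma \ref{lem:hodge}\eqref{h1}, we get
$\rho SS'\subset\V$.
\end{proof}

\section{Proofs of the theorems}
\label{sect:proofs}

It remains to put the two propositions together.

\subsection{Proof of Theorem \ref{thm:main}}
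All three assertions hold if $\Delta=0$, so assume $\Delta\ne0$.

Part \eqref{m1}. The case $n=1$ is trivial, so let $n\ge3$. By Proposition
\ref{prop:factors} and \eqref{eq:fox}, the components of $\{\Delta=0\}$ are
torsion translates of Hodge subtori of codimension one, and they lie in
$\V\cap\T^0$. Suppose two distinct subtori $S$ and $S'$ occur. Then
$\dim(S\cap S')=n-2>0$ and $SS'=\T^0$. Proposition \ref{prop:product} gives
$\T^0\subset\V$, contrary to \eqref{eq:fox}. Hence all components are
translates of one subtorus $\{t^\delta=1\}$, with $\delta$ primitive. Thus
$\Delta$ is a monomial times a polynomial in $t^\delta$, whose coefficients
are integers because those of $\Delta$ are.

Part \eqref{m2}. Write $\Delta\doteq Q(t^\delta)$, with $\delta$ primitive,
$Q\in\Z[z]$ and $Q(0)\ne0$. If $Q(\zeta)=0$, then $t^\delta-\zeta$ is an
irreducible factor of $\Delta$. By Proposition \ref{prop:factors} it vanishes
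at a torsion character, so $\zeta$ is a root of unity. Hence $Q$ is an
integer times a product of cyclotomic polynomials.

Part \eqref{m3}. Take $D=\emptyset$. There are no meridians, so by
Proposition \ref{prop:factors} the polynomial $\Delta$ has no irreducible
factor in $\C[H]$. It is therefore an integer times a monomial. \qed

\subsection{Proof of Theorem \ref{thm:position}}
Let $W$ and $W'$ be components of $\V$ whose directions $S$ and $S'$ have
infinite intersection. By the structure theorem recalled in the Introduction
(\cite{Ar}, completed in \cite{ACM}), they are torsion translates of $S$ and
$S'$, and these subtori are pulled back from curves. The decomposition in
Theorem \ref{thm:deligne}\eqref{d2} is functorial, so $S$ and $S'$ are Hodge
subtori. By Proposition \ref{prop:product}, $WS'$ is an irreducible subset
of $\V$ containing the component $W$. Hence $S'\subset S$, and $S=S'$ by
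symmetry. \qed

\subsection{Discussion}
We close with two remarks on the scope of the argument.

\begin{remark}
When $n=2$, two distinct subtori of codimension one have finite intersection,
and Proposition \ref{prop:product} does not apply. The conclusion of
Theorem \ref{thm:main}\eqref{m1} can indeed fail, by
\cite[Example 4.6]{DPS08}. Proposition \ref{prop:factors} has no such
exception: for every $n\ge1$, a non-zero $\Delta$ divides, over $\C$, a power
of $\prod_{\gamma_j\ne0}(t^{\gamma_j}-1)$.
\end{remark}

\begin{remark}
The multiplicity bounds of \cite[Theorem C]{DPS08} concern arbitrary groups,
and are independent of the results above. Both follow from one observation,
which is the idea behind \cite[Theorem 6.4]{DPS08}. Let $1\ne\rho\in\T^0$ and
$b=\dim H^1(G;\C_\rho)$. Then $\rank\A(\rho)=m-1-b$, so every minor of size
$m-1$ vanishes at $\rho$ to order at least $b$.

If $f$ is an irreducible factor of $\Delta$ of multiplicity $\mu$, some minor
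vanishes to order exactly $\mu$ at a general point of $\{f=0\}$, and so
$b\le\mu$ there. (A general point is not $1$: for $n=1$ we have
$\rank\A(1)=m-1$, so $\Delta(1)\ne0$.) If the ideal of minors contains
$I^r\Delta$, where $I$ is the augmentation ideal of $\C[H]$, apply the
observation to $(t^\delta-1)^r\Delta$ with $\rho(\delta)\ne1$. It shows that
$b$ is at most the order of vanishing of $\Delta$ at $\rho$.
\end{remark}

\end{document}
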